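# Optimal spectral and cut guarantees for graph reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much of a graph survives a reduction that approximates its first $k$ eigenvectors? Loukas (2018) measured this approximation by a constant $\epsilon$ and showed that, after normalization, the $k$-th eigenvalue grows by a factor of at most $(1+\epsilon)^2/(1-\epsilon^2\lambda_k/\lambda_2)$, provided the denominator is positive. We remove the dependence on $\lambda_k/\lambda_2$ and determine the worst case. It equals $1+\epsilon^2$ if and only if $\epsilon\le 0.915\ldots$. For every $\epsilon<1$ it is at most $1+\epsilon^2+\frac{\epsilon^2}{2\pi}\log\frac1{1-\epsilon^2}$, which is optimal up to an additive 2.

We then turn to cuts. Every cut of the original graph can be rounded to a cut of the coarse graph, with a loss that depends only on $\epsilon$ and the first neglected eigenvalue. The resulting conductance guarantee is linear in the original conductance and, for fixed $\epsilon$, optimal up to a constant.

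## 1 Introduction

Coarsening shrinks a graph by contracting connected sets of vertices. Building on Loukas and Vandergheynst (2018), Loukas (2018) proposed to judge the outcome by *restricted spectral approximation*: every vector in a chosen subspace should be recovered, after reduction and lifting, with relative error at most $\epsilon$ in the Laplacian semi-norm. This measure has since been used to analyze message passing (Joly and Keriven, 2024) and to design reduction matrices (Joly et al., 2025).

Its main justification is Theorem 3.3 of Loukas (2018). If the subspace is spanned by the first $k$ eigenvectors, then the $k$-th eigenvalue of the reduced matrix satisfies
$$
\gamma_1\lambda_k\le\tilde\lambda_k\le\gamma_2\,\frac{(1+\epsilon)^2}{1-\epsilon^2\lambda_k/\lambda_2}\,\lambda_k
\qquad\text{whenever }\epsilon^2<\lambda_2/\lambda_k, \tag{1}
$$
where $\gamma_1,\gamma_2$ are normalization constants.

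A better estimate can be imported from the theory of the Rayleigh–Ritz method. An inequality of Knyazev (1986), in the form given by Knyazev and Argentati (2010), replaces the fraction in (1) by $1/(1-\epsilon^2)$ for all $\epsilon<1$. This is the strongest earlier bound in terms of $\epsilon$ that we know of. However, it uses only the distance between the eigenspace and the space of lifted vectors. Restricted approximation says more, namely that a particular projection achieves a small error.

**The worst case.** We show that this additional information reduces the factor to $1+\epsilon^2$ on most of the range, and turns the pole at $\epsilon=1$ into a logarithm.

| $\epsilon$ | factor in (1) in its best case, $\lambda_k=\lambda_2$ | Knyazev | Theorem 3.1 |
|---|---|---|---|
| 0.5 | 3 | 1.33 | 1.25 (optimal) |
| 0.9 | 19 | 5.26 | 1.81 (optimal) |
| 0.99 | 199 | 50.25 | 2.59 |

**Relation to previous guarantees.** The analysis strengthens each of the three consequences that Loukas drew from restricted approximation.

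- *Eigenvalues.* Theorem 3.1 needs no assumption on $k$ or on the spectrum. Graph coarsenings show that the factor $1+\epsilon^2$, the range on which it is valid, and the constant $1/(2\pi)$ beyond that range are all best possible (Theorem 3.5).
- *Eigenspaces.* The bound on the squared sines of the canonical angles becomes quadratic, rather than linear, in $\epsilon$ (Theorem 3.2).
- *Cuts.* The earlier guarantee bounds the coarse conductance by the square root of the original one, and Loukas suspected that more is true. Theorem 3.3 confirms this by approximating every individual cut with a loss that is linear in its weight.

All proofs are in the appendix.

## 2 Reduction, coarsening and restricted approximation

### 2.1 Reduction schemes

Let $L\in\mathbb R^{N\times N}$ be positive semidefinite, with eigenvalues $\lambda_1\le\dots\le\lambda_N$ and orthonormal eigenvectors $u_1,\dots,u_N$. Write $\|x\|_L^2=x^\top Lx$, $U_k=[u_1,\dots,u_k]$ and $\mathbf U_k=\operatorname{span}(U_k)$.

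A *reduction* to size $n<N$ consists of a matrix $P\in\mathbb R^{n\times N}$ and a lifting matrix $Q\in\mathbb R^{N\times n}$ with $PQ=I$. Set
$$
L_c=Q^\top LQ,\qquad \Pi=QP,\qquad \Pi^\perp=I-\Pi,\qquad \mathbf Y=\operatorname{im}Q .
$$
As in the proof of (1), we assume $\ker L\subseteq\mathbf Y$. The reduction is *orthogonal* if $Q$ is the Moore–Penrose inverse of $P$, or equivalently if $\Pi$ is symmetric. This is the setting in which (1) is proved.

Let $\tilde\lambda_1\le\dots\le\tilde\lambda_n$ be the eigenvalues of $L_c$. Let $\gamma_1$ and $\gamma_2$ be the smallest and largest eigenvalues of $Q^\top Q$, which equals $(PP^\top)^{-1}$ in the orthogonal case. We also use the eigenvalues $\theta_1\le\dots\le\theta_n$ of $(Q^\top Q)^{-1}L_c$, that is, the Ritz values of $L$ on $\mathbf Y$. By the Courant–Fischer theorem,
$$
\lambda_k\le\theta_k\qquad\text{and}\qquad\gamma_1\theta_k\le\tilde\lambda_k\le\gamma_2\theta_k. \tag{2}
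$$
Any upper bound on $\theta_k/\lambda_k$ can therefore replace the fraction in (1).

### 2.2 Coarsening

Let $L$ be the combinatorial Laplacian of a connected weighted graph $G$ with vertex set $\mathcal V$. A (Laplacian consistent) *coarsening* partitions $\mathcal V$ into connected *contraction sets* $\mathcal V_1,\dots,\mathcal V_n$ and takes their indicator vectors as the columns of $Q$. Then $L_c$ is the Laplacian of the contracted graph $G_c$. The $\theta_i$ are the eigenvalues of its vertex-weighted Laplacian, considered for instance by Bravo-Hermsdorff and Gunderson (2019).

In a single-level coarsening, $P$ averages over each contraction set, so the reduction is orthogonal. If the sets also have equal size, we call the coarsening *uniform*. In that case $\tilde\lambda_k=\gamma_2\theta_k$.

In a multi-level coarsening, $P$ is a product of single-level averaging matrices and $\Pi$ may be oblique. Since $L_c$ depends only on the final contraction sets, orthogonality can always be restored by averaging over those sets directly.

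### 2.3 Restricted spectral approximation

**Definition 2.1** (Loukas, 2018). For a subspace $\mathbf R$, the matrices $L_c$ and $L$ are *$(\mathbf R,\epsilon)$-similar* if $\|x-\Pi x\|_L\le\epsilon\|x\|_L$ for all $x\in\mathbf R$.

We write $\epsilon_k$ for the least admissible $\epsilon$ when $\mathbf R=\mathbf U_k$. If $\epsilon_k<1$, the largest angle from $\mathbf U_k$ to $\mathbf Y$ in the $L$-inner product has sine at most $\epsilon_k$. Knyazev's inequality states that $1-\lambda_k/\theta_k$ is at most the square of this sine (Knyazev and Argentati, 2010, applied on the complement of $\ker L$). Hence every reduction, orthogonal or not, satisfies
$$
\theta_k\le\frac{\lambda_k}{1-\epsilon_k^2}\qquad\text{if }\epsilon_k<1. \tag{3}
$$

## 3 What restricted approximation guarantees

### 3.1 Consequences for the spectrum

Let $s_*=0.8375\ldots$ be the largest root of $4s^3-4s+1$, and put
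$$
\epsilon_*=\sqrt{s_*}=0.915\ldots,\qquad \chi(\epsilon)=\log\frac1{1-\epsilon^2}.
$$
Our main result is the following.

**Theorem 3.1 (Eigenvalues).** *If the reduction is orthogonal and $\epsilon_k\le\epsilon<1$, then $\theta_k\le\rho(\epsilon)\lambda_k$, and hence*
$$
\gamma_1\lambda_k\le\tilde\lambda_k\le\gamma_2\,\rho(\epsilon)\,\lambda_k,
\qquad\text{where}\quad
\rho(\epsilon)=\begin{cases}1+\epsilon^2,&\epsilon\le\epsilon_*,\\[1mm] 1+\epsilon^2+\dfrac{\epsilon^2}{2\pi}\,\chi(\epsilon),&\epsilon>\epsilon_*.\end{cases}
$$

The condition $\epsilon<1$ cannot be relaxed. Take a four-cycle with weights $1,\delta,1,\delta$, where $\delta<1$, and contract the two light edges. Then $\Pi u_2=0$, so $\epsilon_2=1$, whereas $\theta_2/\lambda_2=1/\delta$.

For the sum of the eigenvalues, the logarithm is never needed, and this sum controls the eigenspaces. Let $\hat U_k$ have as columns orthonormal Ritz vectors for $\theta_1,\dots,\theta_k$, that is, lifted eigenvectors of $(Q^\top Q)^{-1}L_c$. Let $\Theta$ denote the canonical angles between two subspaces.

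**Theorem 3.2 (Eigenvalue sums and eigenspaces).** *If the reduction is orthogonal and $\epsilon_k<1$, then*
$$
(\lambda_{k+1}-\lambda_k)\,\|\sin\Theta(U_k,\hat U_k)\|_F^2\;\le\;\sum_{i\le k}(\theta_i-\lambda_i)\;\le\;\sum_{i\le k}\epsilon_i^2\lambda_i .
$$

The first inequality is classical. When $PP^\top=I$, Theorem 3.4 of Loukas (2018) bounds the same left-hand side by $\sum_{i\le k}\big(\epsilon_i^2\lambda_i+2\epsilon_i\lambda_i+\epsilon_i\lambda_k\big)$. Both first-order terms can thus be deleted.

### 3.2 Consequences for cuts

We now consider coarsenings with any number of levels. Graphs may have loops, which count towards the degree matrix $D$ but do not affect $L$. Let $0=\mu_1<\mu_2\le\dots\le\mu_N\le2$ be the eigenvalues of $Lx=\mu Dx$, and let $\mathbf R_k$ be the span of the first $k$ eigenvectors.

For $\mathcal S\subseteq\mathcal V$, write $\operatorname{cut}(\mathcal S)$ for the weight leaving $\mathcal S$ and $\operatorname{vol}(\mathcal S)$ for the sum of its degrees. Call a set *coarse* if it is a union of contraction sets.

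**Theorem 3.3 (Every cut).** *Suppose that $L_c$ and $L$ are $(\mathbf R_k,\epsilon)$-similar with $\epsilon<1$. Then one can assign to each $\mathcal S\subseteq\mathcal V$ a coarse set $\mathcal S^*$ such that*
$$
\operatorname{cut}(\mathcal S^*)\le\frac{7\operatorname{cut}(\mathcal S)}{(1-\epsilon^2)\sqrt{\mu_{k+1}}},
\qquad
\operatorname{vol}(\mathcal S^*\triangle\,\mathcal S)\le\frac{7\operatorname{cut}(\mathcal S)}{(1-\epsilon^2)\,\mu_{k+1}},
$$
*and such that disjoint sets are assigned disjoint sets.*

Because disjointness is preserved, the theorem applies to multi-way partitioning. The *$j$-conductance* is
$$
\phi_j(G)=\min_{\mathcal S_1,\dots,\mathcal S_j}\ \max_i\frac{\operatorname{cut}(\mathcal S_i)}{\operatorname{vol}(\mathcal S_i)},
$$
where the minimum is over disjoint nonempty sets.

In $G_c$ we keep the contracted edges as loops, so that volumes are inherited from $G$. Discarding the loops, as Loukas (2018) does, multiplies $\phi_j(G_c)$ by at most $\max_r\operatorname{vol}(\mathcal V_r)/\operatorname{cut}(\mathcal V_r)$. Some factor of this kind is then unavoidable, since a loopless graph on two vertices always has conductance 1.

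**Corollary 3.4 (Conductance).** *Under the hypothesis of Theorem 3.3, for all $2\le j\le k$,*
$$
\phi_j(G)\le\phi_j(G_c)\le C\sqrt{\log j}\ \min\left\{\frac{\phi_j(G)}{(1-\epsilon^2)\sqrt{\mu_{k+1}}},\ \sqrt{\frac{\phi_j(G)}{1-\epsilon^2}}\right\}, \tag{4}
$$
*where $C$ is an absolute constant. If $\phi_j(G)\le(1-\epsilon^2)\mu_{k+1}/14$, then*
$$
\phi_j(G_c)\le\frac{14\,\phi_j(G)}{(1-\epsilon^2)\sqrt{\mu_{k+1}}}. \tag{5}
$$

Theorem 3.5 of Loukas (2018) states a bound of the square-root type, and requires $2j$ eigenvectors as well as $\epsilon^2<\mu_2/\mu_{2j}$. The square-root term in (4) simply combines (3) with the higher-order Cheeger inequality of Li (2026).

The new content lies in the linear bounds, and (5) does not rely on Li's result. For $j=2$, a linear bound can also be obtained from (3) and the improved Cheeger inequality of Kwok et al. (2013), but it is weaker by a factor of order $k$.

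### 3.3 Limits of the guarantees

The following theorem explains the shape of $\rho$.

**Theorem 3.5 (Optimality for eigenvalues).** *Fix $0<\epsilon<1$, and consider only reductions with $\epsilon_k\le\epsilon$.*

1. *For each $k\ge2$, the supremum of $\theta_k/\lambda_k$ over uniform coarsenings is at least $1+\epsilon^2$.*
2. *If $\epsilon>\epsilon_*$, this supremum is strictly larger than $1+\epsilon^2$ for $k=3$.*
3. *The supremum over all $k$ and all orthogonal reductions is at least $\frac{\epsilon}{2\pi}\chi(\epsilon)\ge\rho(\epsilon)-2$. Over all $k$ and all uniform coarsenings, it is at least $\frac1{2\pi}\chi(\epsilon)-O(\log\chi(\epsilon))$ as $\epsilon\to1$.*
4. *The supremum of $\theta_2/\lambda_2$ over multi-level coarsenings is $1/(1-\epsilon^2)$.*

By the last part, orthogonality is essential in Theorem 3.1. Without it, (3) is optimal even for graphs.

Both losses in Corollary 3.4 are also necessary.

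**Proposition 3.6 (Optimality for cuts).**

1. *For every $\epsilon>0$, there are $(\mathbf R_2,\epsilon)$-similar coarsenings for which $\phi_2(G_c)/\phi_2(G)$ is arbitrarily large and at least $1/(5\sqrt{\mu_3})$, while $\phi_2(G)/\mu_3$ is arbitrarily small.*
2. *There is a constant $c>0$ such that, for all large $k$, some $(\mathbf R_k,0)$-similar coarsening satisfies*
$$
\phi_k(G_c)\ge c\sqrt{\log k}\,\max\Big\{\phi_k(G)/\sqrt{\mu_{k+1}},\ \sqrt{\phi_k(G)}\Big\}.
$$

## 4 Conclusions

Restricted spectral approximation is informative on the whole range $\epsilon<1$, however spread out the spectrum may be. For an orthogonal reduction, even $\epsilon=0.9$ keeps the first $k$ Ritz values within a factor of two of the true eigenvalues. For a coarsening, approximating the first eigenvectors preserves every sufficiently sparse cut, in location as well as in weight.

Some questions remain. For $\epsilon>\epsilon_*$, we have determined the worst-case factor only up to an additive 2, and for graphs up to a lower-order term. We have not shown that the dependence on $\epsilon$ in Theorem 3.3 is optimal. Finally, these results do not address the problem, raised by Loukas (2018), of efficiently finding a coarsening whose $\epsilon$ is close to the minimum.

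## A Deferred proofs

Throughout, $s=\epsilon^2$, and a scalar added to a matrix stands for that multiple of the identity.

### A.1 Proof of Theorem 3.1

Since $\Pi$ is symmetric and fixes $\ker L$, both $L$ and $\Pi$ preserve $(\ker L)^\perp$. The kernel contributes the same number of zeros to the $\lambda_i$ and to the $\theta_i$. We may therefore assume that $L\succ0$ and, after scaling, that $\lambda_k=1$. By continuity of $\rho$ at zero, we may also assume $s>0$.

**Reduction to $k\times k$ matrices.** Put $U=U_k$, $\Lambda=U^\top LU\preceq I$, and
$$
E=U^\top\Pi^\perp U,\qquad \bar E=I-E,\qquad F=U^\top\Pi^\perp L\Pi^\perp U .
$$
The hypothesis says that $F\preceq s\Lambda$.

Write $\Pi^\perp U=UE+W$. Then $U^\top W=0$ and $W^\top W=E\bar E$. As $L\succeq I$ on $\mathbf U_k^\perp$, we have $F=E\Lambda E+W^\top LW\succeq E\Lambda E+E\bar E$. Therefore
$$
\Sigma:=s\Lambda-E\Lambda E-E\bar E\succeq0. \tag{6}
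$$
Let $v$ be a unit eigenvector of $E$ with eigenvalue $e\in[0,1]$, and let $a=v^\top\Lambda v\in(0,1]$. By (6), $sa\ge e^2a+e(1-e)\ge ea$. Hence $0\preceq E\preceq s$.

The columns of $\Pi U\bar E^{-1/2}$ are orthonormal and lie in $\mathbf Y$. Thus, for $i\le k$, $\theta_i$ is at most the $i$-th smallest eigenvalue of
$$
A=\bar E^{-1/2}\,U^\top\Pi L\Pi U\,\bar E^{-1/2}.
$$
Expanding $\Pi=I-\Pi^\perp$ gives
$$
U^\top\Pi L\Pi U=\Lambda-E\Lambda-\Lambda E+F\;\preceq\;(1+s)\Lambda-E\Lambda-\Lambda E\;=\;\bar E\Lambda\bar E+E\bar E+\Sigma. \tag{7}
$$

Since $\|E\|^2<s$, the map $X\mapsto sX-EXE$ has the inverse
$$
\mathcal T(X)=\sum_{j\ge0}s^{-j-1}E^jXE^j,
$$
which preserves positive semidefiniteness. Set $\Delta=I-\Lambda\succeq0$. Applying $\mathcal T$ to the definition of $\Sigma$ yields
$$
\Delta+\mathcal T(\Sigma)=\Omega,\qquad\text{where }\ \Omega=(s-E)(s-E^2)^{-1}. \tag{8}
$$
Both summands are positive semidefinite, so each is at most $\Omega$. The two cases of the theorem use one summand each.

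**The case $s\le s_*$.** By (7),
$$
\begin{aligned}
(1+s)\bar E-U^\top\Pi L\Pi U
&\succeq(1-s)E+(1+s)\Delta-E\Delta-\Delta E\\
&=(1-s)E-\frac{E\Delta E}{1+s}+\frac{(1+s-E)\,\Delta\,(1+s-E)}{1+s}\\
&\succeq(1-s)E-\frac{E\Omega E}{1+s}.
\end{aligned}
$$
The last matrix is a function of $E$. It is positive semidefinite provided that, for all $e\in[0,s]$,
$$
(1-s^2)(s-e^2)-e(s-e)=s-s^3-se+s^2e^2\ge0 .
$$
For $s\le\frac12$, this expression is at least $s(1-s-s^2)>0$. For $\frac12\le s\le s_*$, it equals $(s-s^3-\frac14)+(se-\frac12)^2$, and both terms are nonnegative. Hence $A\preceq1+s$.

**The general case.** The last form in (7), together with $\Lambda\preceq I$, gives $A\preceq I+\bar E^{-1/2}\Sigma\bar E^{-1/2}$. We bound the second term by a square-function estimate, of a kind also used in control theory (cf. Zwart, 2005).

Since $(s-e)(1+e)\le s-e^2$ for $e\ge0$, we have $\Omega\preceq(I+E)^{-1}$. With $B=\Sigma^{1/2}(I+E)^{1/2}$, the inequality $\mathcal T(\Sigma)\preceq\Omega$ therefore implies
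$$
\sum_{j\ge0}s^{-j-1}\|BE^jv\|^2\le\|v\|^2\qquad\text{for all }v. \tag{9}
$$
In particular, $\|B\|^2\le s$.

Next, $\bar E^{-1/2}=\sum_ja_jE^j$, where $a_0=1$ and $a_j=4^{-j}\binom{2j}{j}\le(\pi j)^{-1/2}$ for $j\ge1$. By the Cauchy–Schwarz inequality and (9),
$$
\|B\bar E^{-1/2}\|^2\le\sum_{j\ge0}a_j^2s^{j+1}\le s\Big(1+\frac{\chi(\epsilon)}\pi\Big).
$$
Finally, $(I-E^2)^{-1}=\frac12(I+E)^{-1}+\frac12\bar E^{-1}\preceq\frac12I+\frac12\bar E^{-1}$. It follows that
$$
\|\bar E^{-1/2}\Sigma\bar E^{-1/2}\|=\|B(I-E^2)^{-1}B^\top\|\le\tfrac12\|B\|^2+\tfrac12\|B\bar E^{-1/2}\|^2\le s+\frac{s\,\chi(\epsilon)}{2\pi}.
$$
This proves $\theta_k\le\rho(\epsilon)\lambda_k$. The bounds on $\tilde\lambda_k$ follow from (2). ∎

### A.2 Proof of Theorem 3.2

In the notation of A.1, $U^\top\Pi L\Pi U=\bar E\Lambda+\Lambda\bar E-(\Lambda-F)$. Since $\Lambda-F\succeq0$ and $\bar E^{-1}\succeq I$,
$$
\sum_{i\le k}\theta_i\le\operatorname{tr}A=2\operatorname{tr}\Lambda-\operatorname{tr}\big(\bar E^{-1}(\Lambda-F)\big)\le\operatorname{tr}\Lambda+\operatorname{tr}F .
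$$
As $F_{ii}=\|\Pi^\perp u_i\|_L^2\le\epsilon_i^2\lambda_i$, the second inequality follows.

For the first, put $p_j=\|\hat U_k^\top u_j\|^2\in[0,1]$. Both $\sum_{j>k}p_j$ and $\sum_{j\le k}(1-p_j)$ equal $\|\sin\Theta\|_F^2$, so
$$
\sum_{i\le k}(\theta_i-\lambda_i)=\sum_{j>k}\lambda_jp_j-\sum_{j\le k}\lambda_j(1-p_j)\ge(\lambda_{k+1}-\lambda_k)\|\sin\Theta\|_F^2. \qquad\blacksquare
$$

### A.3 Proof of Theorem 3.3

Write $\mu=\mu_{k+1}$ and $\|f\|_D^2=f^\top Df$. We first extend the approximation from $\mathbf R_k$ to all vectors.

**Lemma A.1.** *For every $x\in\mathbb R^N$ there is $y\in\mathbf Y$ with*
$$
\mu\|y-x\|_D^2\le\|y-x\|_L^2\le\frac{\|x\|_L^2}{1-s}.
$$

*Proof.* Work modulo constant vectors, where $L$ defines an inner product. Let $\mathsf R$ and $\mathsf Y$ be the $L$-orthogonal projections onto $\mathbf R_k$ and $\mathbf Y$.

For $r\in\mathbf R_k$ we have $\|r-\mathsf Yr\|_L\le\|r-\Pi r\|_L\le\epsilon\|r\|_L$. The restriction of $\mathsf{RY}$ to $\mathbf R_k$ is therefore self-adjoint with eigenvalues at least $1-s$. Choose $r\in\mathbf R_k$ with $\mathsf{RY}r=\mathsf Rx$, and set $y=\mathsf Yr$. Then $\mathsf Ry=\mathsf Rx$ and
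$$
\|y\|_L^2=\langle r,\mathsf Rx\rangle_L\le\frac{\|\mathsf Rx\|_L^2}{1-s}.
$$
Hence $\|y-\mathsf Rx\|_L^2\le\frac s{1-s}\|\mathsf Rx\|_L^2$. By the triangle and Cauchy–Schwarz inequalities,
$$
\|y-x\|_L\le\sqrt{\tfrac s{1-s}}\,\|\mathsf Rx\|_L+\|x-\mathsf Rx\|_L\le\frac{\|x\|_L}{\sqrt{1-s}}.
$$
Add a constant to $y$ so that $y-x$ is $D$-orthogonal to the constants. Since $y-x$ is also $L$-orthogonal to $\mathbf R_k$, it is $D$-orthogonal to the first $k$ eigenvectors. This gives the first inequality. ∎

For $\mathcal S\subseteq\mathcal V$, define
$$
J_{\mathcal S}(\mathcal A)=\operatorname{cut}(\mathcal A)+\sqrt\mu\,\operatorname{vol}(\mathcal A\triangle\mathcal S).
$$
Among the coarse sets minimizing $J_{\mathcal S}$, let $\mathcal S^*$ be one that is minimal under inclusion. Objectives of this type appear in Chan and Esedoḡlu (2005) and Andersen and Lang (2008). The rounding below follows an idea of Kwok et al. (2013).

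**The value of the minimum.** Let $x$ be the indicator vector of $\mathcal S$, so that $\|x\|_L^2=\operatorname{cut}(\mathcal S)$. Take $y$ from Lemma A.1 and put $f=y-x$. Draw $t\in(0,1)$ with density $4\min\{t,1-t\}$, and let $\mathcal A=\{i:y_i>t\}$. This set is coarse.

For every vertex $i$, the density is at most $4|t-x_i|$. This has two consequences.

- A vertex $i$ belongs to $\mathcal A\triangle\mathcal S$ only if $t$ lies between $x_i$ and $y_i$. This has probability at most $2f_i^2$.
- An edge $ij$ with $x_i=x_j$ is cut by $\mathcal A$ only if $t$ lies between $y_i$ and $y_j$. This has probability at most $2|f_i-f_j|(|f_i|+|f_j|)$.

We have $\sum_{\{i,j\}}w_{ij}(|f_i|+|f_j|)^2\le2\|f\|_D^2$, where the sum runs over non-loop edges. The Cauchy–Schwarz inequality, Lemma A.1 and $\mu\le2$ now give
$$
\mathbb E\,J_{\mathcal S}(\mathcal A)\le\operatorname{cut}(\mathcal S)+2\sqrt2\,\|f\|_L\|f\|_D+2\sqrt\mu\,\|f\|_D^2\le\frac{(3\sqrt2+2)\operatorname{cut}(\mathcal S)}{(1-s)\sqrt\mu}.
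$$
The same bound holds for $J_{\mathcal S}(\mathcal S^*)$. Since $3\sqrt2+2<7$, both claimed inequalities follow.

**Disjointness.** Let $\mathcal S_1,\mathcal S_2$ be disjoint. Write $\mathcal A_i=\mathcal S_i^*$, and remove $\mathcal C=\mathcal A_1\cap\mathcal A_2$ from both sets. The standard inequality
$$
\operatorname{cut}(\mathcal A_1\setminus\mathcal A_2)+\operatorname{cut}(\mathcal A_2\setminus\mathcal A_1)\le\operatorname{cut}(\mathcal A_1)+\operatorname{cut}(\mathcal A_2)
$$
shows that the sum of the cuts does not increase. The sum $\sum_i\operatorname{vol}(\mathcal A_i\triangle\mathcal S_i)$ changes by $2\operatorname{vol}(\mathcal C\cap(\mathcal S_1\cup\mathcal S_2))-2\operatorname{vol}(\mathcal C)\le0$. Both coarse sets $\mathcal A_i\setminus\mathcal C$ are therefore minimizers, and minimality forces $\mathcal C=\varnothing$. ∎

### A.4 Proof of Corollary 3.4

A coarse set has the same cut and volume in $G$ as in $G_c$. This gives the lower bound.

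Write $\phi=\phi_j(G)$ and $\mu=\mu_{k+1}$. If $\phi\le(1-s)\mu/14$, apply Theorem 3.3 to optimal sets $\mathcal S_1,\dots,\mathcal S_j$. The sets $\mathcal S_i^*$ are disjoint and satisfy $\operatorname{vol}(\mathcal S_i^*)\ge\operatorname{vol}(\mathcal S_i)/2$, which proves (5).

For (4), we use that every weighted graph, loops allowed, satisfies
$$
\mu_j/2\le\phi_j\le C'\sqrt{\mu_j\log(j+1)}
$$
with an absolute constant $C'$. The left inequality is in Lee et al. (2014), and the right one is Theorem 1.1 of Li (2026).

The normalized eigenvalues of $G_c$ are the Ritz values of $D^{-1/2}LD^{-1/2}$ on $D^{1/2}\mathbf Y$. By (3), the $j$-th of them is at most $\mu_j/(1-s)\le2\phi/(1-s)$. This gives the square-root bound in (4).

If $\phi>(1-s)\mu/14$, then $\sqrt{\phi/(1-s)}\le\sqrt{14}\,\phi/((1-s)\sqrt\mu)$, so the linear bound in (4) follows. Otherwise it follows from (5). ∎

### A.5 Proof of Theorem 3.5

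**Vertex masses.** It is convenient to give the vertices masses $m_v>0$, collected in a diagonal matrix $M$. Eigenvalues and orthogonal projections then refer to the inner product $\langle x,y\rangle=x^\top My$.

Rational masses can be simulated by ordinary graphs. Choose $\kappa$ so that all $\kappa m_v$ are integers, and replace $v$ by $\kappa m_v$ twins joined by very heavy edges. Spread the weight $\kappa w_{uv}$ evenly over the pairs of twins of $u$ and $v$. The vectors that are constant on twins form an invariant subspace, on which both quadratic forms are multiplied by $\kappa$. All other eigenvalues can be made arbitrarily large. So $\lambda_k$, $\theta_k$ and $\epsilon_k$ are unchanged, and sets of equal mass become sets of equal size.

We also let some, but not all, masses tend to zero while the edge weights stay fixed. The matrix $(L+M)^{-1}M$, whose eigenvalues are $1/(1+\lambda_i)$, then converges. Hence each $\lambda_i$ converges in $[0,\infty]$, and $\mathbf U_k$ converges whenever the limits of $\lambda_k$ and $\lambda_{k+1}$ differ. The limiting vectors are harmonic at the massless vertices.

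**Lemma A.2.** *Let $G_0$ be a complete graph with positive weights and masses and with Laplacian $L_0$, partitioned into sets of equal mass. Suppose that $\lambda_k<\lambda_{k+1}$, or that $G_0$ has $k$ vertices. Let $q\ne0$ be a multiple of the difference of the indicators of two of the sets. Then there is a sequence of uniform coarsenings along which $\lambda_k\to\lambda_k(G_0)$,*
$$
\epsilon_k^2\to\max_{x\in\mathbf U_k\ \text{nonconstant}}\frac{\|x-\Pi x\|_{L_0}^2+\langle q,x\rangle^2}{\|x\|_{L_0}^2},
$$
*and $\theta_k$ tends to the $k$-th eigenvalue of the form $\|y\|_{L_0}^2+\langle q,y\rangle^2$ on $\mathbf Y$.*

*Proof.* Choose vertices $i$ and $j$, one in each of the two sets. There is $\beta>0$ such that $\langle q,y\rangle^2=\beta(y_i-y_j)^2$ for all $y\in\mathbf Y$. Subdivide the edge $ij$, of weight $w$, by a new vertex $a$ placed in the set of $i$, with weights
$$
w_{ia}=w(w+\beta)/\beta,\qquad w_{aj}=w+\beta .
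$$
Let $L$ be the new Laplacian. The two edges in series have effective conductance $w$. So if $x$ is harmonic at $a$, then $\langle x,f\rangle_L=\langle x,f\rangle_{L_0}$ for every $f$. Moreover, $\|y\|_L^2=\|y\|_{L_0}^2+\langle q,y\rangle^2$ for $y\in\mathbf Y$. Consequently,
$$
\|x-y\|_L^2=\|x-y\|_{L_0}^2+\langle q,y\rangle^2 .
$$
Now choose rational masses that keep the sets of equal mass and converge to those of $G_0$, with $m_a\to0$. The claims follow from the preceding paragraphs and from $\langle q,\Pi x\rangle=\langle q,x\rangle$. ∎

**Part 1.** Apply Lemma A.2 to the complete graph on $k$ vertices with unit masses and weights $1/k$, partitioned into singletons, with $\|q\|^2=s'<s$. Then $\lambda_k\to1$, $\epsilon_k^2\to s'$ and $\theta_k\to1+s'$. Let $s'\uparrow s$.

**Part 2.** Let $s>s_*$. For small $\eta>0$, put
$$
h_2=\sqrt{s(1-\eta^2/2)},\qquad h_1=\frac{s\eta}{2h_2},\qquad t=\sqrt{1-s+2h_1^2}<\tfrac12 .
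$$
Choose vectors $y,p,q$ in the Euclidean plane with
$$
\|y\|^2=t,\quad\|p\|=1,\quad\langle y,p\rangle=\eta,\quad\langle q,y\rangle=h_1,\quad\langle q,p\rangle=h_2 .
$$
Identify the plane isometrically with the mean-zero functions on three points of mass $\frac13$, in such a way that $q$ is proportional to $(1,-1,0)$. Then $y_r^2\le2t<1$ at each point $r$.

Split each point $r$ into two vertices $r^\pm$ of masses $(1\pm y_r)/6$. These pairs are the contraction sets. The function $u(r^\pm)=\pm1$ has mean zero and norm one, and $\Pi u=y$. The positive weights $m_im_j(1+u_iu_j/2)$ give
$$
\|x\|_{L_0}^2=\|x\|^2-\langle x,\mathbf 1\rangle^2-\tfrac12\langle x,u\rangle^2 .
$$
The eigenvalues are $0,\frac12,1,1,1,1$, and we take $\mathbf U_3=\operatorname{span}(\mathbf 1,u,p)$. We have $\|u-y\|_{L_0}^2=(1-t^2)/2=s/2-h_1^2$. Hence, for $x=au+bp$,
$$
\|x-\Pi x\|_{L_0}^2+\langle q,x\rangle^2=s\Big(\frac{a^2}2+ab\eta+b^2\big(1-\tfrac{\eta^2}2\big)\Big)=s\|x\|_{L_0}^2 .
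$$

On the plane, the limiting coarse form of Lemma A.2 is $I-\frac12yy^\top+qq^\top$. Its largest eigenvalue exceeds $1+s$ exactly when $q^\top(s+\frac12yy^\top)^{-1}q>1$, that is, when $\|q\|^2-h_1^2/(2s+t)>s$. Here $\|q\|^2=h_2^2+(h_1-\eta h_2)^2/(t-\eta^2)$. Writing $t_0=\sqrt{1-s}$ and expanding in $\eta$,
$$
\begin{aligned}
\|q\|^2-\frac{h_1^2}{2s+t}-s
&=s\eta^2\Big(-\frac12+\frac1{4t_0}-\frac1{4(2s+t_0)}\Big)+O(\eta^4)\\
&=s\eta^2\,\frac{2s-1-2st_0}{2t_0(2s+t_0)}+O(\eta^4).
\end{aligned}
$$
The leading coefficient is positive, because $(2s-1)^2-4s^2t_0^2=4s^3-4s+1>0$. Fix $\eta$ so that the eigenvalue exceeds $1+s$.

By continuity, it still exceeds $1+s$ if the construction is run with a slightly smaller $s'$ in place of $s$. Finally, add a small multiple of $\operatorname{dist}(x,\mathbf U_3)^2$ to the form $\|x\|_{L_0}^2$. This keeps the weights positive, makes $\lambda_3=1<\lambda_4$, and changes the limits in Lemma A.2 arbitrarily little. The lemma now gives a uniform coarsening with $\epsilon_3^2<s$ and $\theta_3>(1+s)\lambda_3$.

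**Part 3, general matrices.** Write $\epsilon=\tanh\tau$. For $\nu>0$, let $t_1,\dots,t_d$ be distinct multiples of $1/\nu$ in $(0,\tau)$. Put
$$
e_a=\epsilon\tanh t_a\in(0,s),\qquad E=\operatorname{diag}(e_a),\qquad c=\frac1{1+\pi\nu},\qquad h_a=\sqrt{c(s-e_a)},
$$
and define $\bar E$ and $\Omega$ as in A.1. Consider the matrix
$$
K_{ab}=\frac{\sqrt{(s-e_a^2)(s-e_b^2)}}{s-e_ae_b}=\operatorname{sech}(t_a-t_b).
$$
Expanding the denominator as a geometric series shows that $K\succeq0$. Its row sums are less than $\sum_{j\in\mathbb Z}\operatorname{sech}(j/\nu)\le1+\pi\nu$, so $cK\prec I$. Define
$$
\Lambda=I-\Omega+c\,\Omega^{1/2}K\Omega^{1/2},\qquad H=I+(E\bar E)^{-1/2}hh^\top(E\bar E)^{-1/2}.
$$
Then $0\prec I-\Omega\preceq\Lambda\prec I\preceq H$. Comparing entries gives $s\Lambda-E\Lambda E=E\bar E+hh^\top$.

Let $[Y,Z]$ be an orthogonal $2d\times2d$ matrix, split into two blocks of $d$ columns. Set $Q=P^\top=Y$ and
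$$
U=Y\bar E^{1/2}+ZE^{1/2},\qquad U'=YE^{1/2}-Z\bar E^{1/2},\qquad L=U\Lambda U^\top+U'HU'^\top .
$$
The matrix $[U,U']$ is orthogonal, so the columns of $U$ span $\mathbf U_d$ and $\lambda_d<1$. Since $\Pi^\perp U=UE-U'(E\bar E)^{1/2}$,
$$
U^\top\Pi^\perp L\Pi^\perp U=E\Lambda E+E\bar E+hh^\top=s\Lambda .
$$
Thus $\epsilon_d=\epsilon$. Moreover, $Y^\top LY\succeq E^{1/2}HE^{1/2}\succeq\bar E^{-1/2}hh^\top\bar E^{-1/2}$, so
$$
\frac{\theta_d}{\lambda_d}\ge c\sum_a\frac{s-e_a}{1-e_a}=c\,\epsilon\sum_a\tanh(\tau-t_a). \tag{10}
$$
Use all multiples of $1/\nu$ in $(0,\tau)$ and let $\nu\to\infty$. The right-hand side tends to $\frac\epsilon\pi\log\cosh\tau=\frac\epsilon{2\pi}\chi(\epsilon)$.

**Part 3, graphs.** Let $\tau$ be large. Take $\nu=\tau$, and use only the multiples of $1/\nu$ in $[6\log\tau,\tau)$. Then
$$
d=O(\tau^2),\qquad 1-e_a\le\operatorname{sech}^2t_a\le4\tau^{-12},\qquad\|H\|=O(\tau),\qquad\Lambda\succeq I-(I+E)^{-1}\succeq\tfrac13 .
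$$
The right-hand side of (10) is now $\tau/\pi-O(\log\tau)$, and $\tau=\frac12\chi(\epsilon)+O(1)$. It remains to realize this example by a graph.

Put $n=d+1$. Any numbers $0=b_0\le b_1\le\dots\le b_d$ form the spectrum of a Laplacian on $n$ vertices (cf. Colin de Verdière, 1988). Indeed, take $\sum_{j=1}^d(b_j-b_{j-1})C_{n+1-j}$, where $C_m$ is the Laplacian of the clique on the first $m$ vertices with weights $1/m$. The matrices $C_m$ are nested orthogonal projections of rank $m-1$, so the spectrum is as claimed.

Let $L'$ and $L''$ be such Laplacians whose nonzero eigenvalues are those of $H-\frac14$ and $\Lambda-\frac14$, respectively. On the $N=n^2$ vertices of $[n]\times[n]$, with contraction sets $\{r\}\times[n]$, define
$$
L_*=\tfrac14\big(I-\tfrac1N\mathbf 1\mathbf 1^\top\big)+L'\otimes I+I\otimes L'' .
$$
There are orthonormal bases $Y$ of $\mathbf 1^\perp\otimes\mathbf 1$ and $Z$ of $\mathbf 1\otimes\mathbf 1^\perp$ with $L_*Y=YH$ and $L_*Z=Z\Lambda$. Note that $\mathbf Y=\operatorname{span}(\mathbf 1,Y)$. On $\mathbf 1^\perp\otimes\mathbf 1^\perp$, all eigenvalues of $L_*$ exceed 1.

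Define $U$ and $U'$ from $Y$ and $Z$ as before. Let $\Phi$ be the rotation with $\Phi Z=U$ and $\Phi Y=U'$ that fixes the orthogonal complement of these vectors, and put $L=\Phi L_*\Phi^\top$. Then $L\mathbf 1=0$ and
$$
\|L-L_*\|\le2\|\Phi-I\|\,\|L_*\|=O(\tau^{-6}\cdot\tau)=o(1/N).
$$
The off-diagonal entries of $L_*$ are at most $-1/(4N)$. So for large $\tau$, $L$ is the Laplacian of a complete graph with positive weights. For $k=d+1$ we have $\mathbf U_k=\operatorname{span}(\mathbf 1,U)$. The previous computation gives $\epsilon_k=\epsilon$, together with the lower bound (10) for $\theta_k/\lambda_k$.

**Part 4.** The upper bound is (3). For the lower bound, take a path $v_1v_2v_3v_4$ with weights $\alpha,1,\alpha$ and masses $1,\frac1j,\frac1j,1$, simulated with $\kappa=j^2$. First contract the twins of $v_1$ into one vertex. Then let this vertex absorb the $j$ twins of $v_2$, one per level. Do the same on the other side. For vectors that are constant on twins, the first coarse value is $2^{-j}x_1+(1-2^{-j})x_2$.

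As $j\to\infty$, the suitably scaled second eigenvector tends to $u=(1,t,-t,-1)$, where $t=\alpha/(\alpha+2)$. Its image under $\Pi$ tends to $y=(t,t,-t,-t)$. We have $\|u\|_L^2=4t$ and $\|u-y\|_L^2=4t(1-t)$. Hence $\epsilon_2^2\to1-t$, $\lambda_2\to2t$ and $\theta_2\to2$. Letting $t\downarrow1-s$ completes the proof. ∎

### A.6 Proof of Proposition 3.6

**Part 1.** Take two disjoint paths with $\ell\ge2$ unit edges each, one from $h$ to $a$ and the other from $h'$ to $a'$. Add the edges $ah'$, $a'h$ and $aa'$, each of weight $1/\ell$, and loops of weight $m$ at $h$ and $h'$. Contract only the edge $aa'$.

Each path has half the volume and cut $3/\ell$. On the other hand, $G_c$ has a spanning path of unit edges, so all its cuts have weight at least 1. Thus $\phi_2(G_c)/\phi_2(G)\ge\ell/3$.

If $x$ vanishes at $h$ and $h'$, then each $x_i^2$ is at most $\ell$ times the energy of $x$ on the path containing $i$. All vertices other than $h$ and $h'$ have degree at most 2, so $\|x\|_D^2\le2\ell^2\|x\|_L^2$. Hence $\mu_3\ge1/(2\ell^2)$, and $\ell/3\ge1/(5\sqrt{\mu_3})$.

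Now fix $\ell$ and let $m\to\infty$, so that $\phi_2(G)/\mu_3\to0$. Apply the continuity argument of A.5 with masses $D/m$. It shows that $\mathbf R_2$ converges to the span of $\mathbf 1$ and the vector that equals $1$ at $h$, equals $-1$ at $h'$, and is harmonic elsewhere. This vector vanishes at both $a$ and $a'$, so it lies in $\mathbf Y$. The approximation constant therefore tends to zero.

**Part 2.** The noisy hypercube provides a connected graph $G'$, with weights $w'_{uv}$ and degrees $d'_u$, for which
$$
\phi_k(G')\ge c'\sqrt{\delta\log k},\qquad\text{where }\delta=\mu_k(G')
$$
and $c'>0$ is absolute (Lee et al., 2014, Section 4.4; see also Li, 2026). Since $\phi_k(G')\le1$, we have $\delta\le\frac12$ for large $k$.

Let $G$ have vertex set $\mathcal V(G')\times[k]$. Join $(u,i)$ to $(v,i)$ with weight $(1-\delta)w'_{uv}$. Also join $(u,i)$ to $(u,i')$ with weight $\delta d'_u/k$, including the loop $i=i'$. Contract the fibres $\{u\}\times[k]$.

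The normalized eigenvalues of $G$ are $(1-\delta)\mu_i(G')$ on $\mathbf Y$, and at least $\delta$ on its $D$-orthogonal complement. So $\mathbf R_k\subseteq\mathbf Y$ and $\mu_{k+1}\ge\delta/2$. The $k$ layers $\mathcal V(G')\times\{i\}$ show that $\phi_k(G)\le\delta$, whereas
$$
\phi_k(G_c)=(1-\delta)\,\phi_k(G')\ge\tfrac{c'}2\sqrt{\delta\log k}.
$$
Both terms in the maximum are at most $\sqrt{2\delta}$, and the claim follows. ∎
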